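\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title[Kuperberg's conjecture for zonoids]{Inertia ellipsoids of subspaces of $L_p$\\ and Kuperberg's conjecture for zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large is the inner product of a random point of a symmetric convex body with an independent random point of its polar? Kuperberg conjectured that its second moment is largest for ellipsoids, and Klartag showed that it can exceed this value by a factor of the order of the dimension. We decide the conjecture for zonoids: it is true up to the factor $\pi$, and it is false without an extra factor. The upper bound comes from a description of the inertia ellipsoid of the unit ball of an arbitrary subspace of $L_p$, $1\le p\le 2$. This ellipsoid lies in the ball dilated by $\sqrt\pi$, whereas the known inclusion has a constant that blows up as $p\to1$. Moreover, the Lewis position of the ball is isotropic up to absolute constants. Our main tool is a reverse Cram\'er--Rao inequality for products of log-concave Gaussian mixtures. It also determines, up to absolute constants, all variances of the continuous solid-on-solid model on any weighted graph.
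\end{abstract}
\maketitle

\section{Introduction}

Much of asymptotic convex geometry proceeds by attaching an ellipsoid to a convex body and measuring how well the two fit. The choice suggested by probability is the ellipsoid of inertia \citep{milmanpajor}. Let $K\subset\R^n$ be a convex body, always assumed symmetric about the origin, and set
\[
\Sigma_K=\frac1{|K|}\int_K xx^T\,dx,\qquad \cE(K)=\sqrt{n+2}\;\Sigma_K^{1/2}B_2^n .
\]
Then $\cE(K)$ is the ellipsoid with the same covariance matrix as $K$, and $K$ is called \emph{isotropic} if $\cE(K)$ is a Euclidean ball. The construction commutes with linear maps, but its behavior under polarity is less clear. To quantify this behavior, take independent random points $X$ and $Y$, uniform in $K$ and in the polar body $K^\circ$, and consider the linear invariant
\[
\phi(K)=\E\ip XY^2=\tr\left(\Sigma_K\Sigma_{K^\circ}\right).
\]
Clearly $\phi(K)=\phi(K^\circ)\le1$. \citet[Conjecture 5.1]{kuperberg} conjectured that
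\begin{equation}\label{eq:kuperberg}
\phi(K)\le\phi(B_2^n)=\frac n{(n+2)^2},
\end{equation}
and pointed out that this would imply the symmetric case of the slicing conjecture. \citet{alonso} verified \eqref{eq:kuperberg} for the unit balls of $\ell_p^n$. The weaker statement that ellipsoids maximize $|K||K^\circ|\phi(K)$, conjectured by Ball, was recently proved by \citet{bps}. Inequality \eqref{eq:kuperberg} itself fails as badly as possible: \citet[Proposition 1.5]{klartag} constructed, in every dimension, an unconditional body with $\phi(K)\ge c$ for an absolute constant $c>0$.

A \emph{zonoid} is a limit of Minkowski sums of segments. Zonoids are a standard testing ground for such conjectures. For instance, Mahler's inequality \citep{reisner} and the slicing bound \citep{ball1} were known for them decades before the general case. We therefore ask: \emph{does Kuperberg's inequality hold for zonoids, at least up to an absolute constant?} We know of no earlier upper bound for zonoids that improves on the order of the trivial one. Below we show that $\phi(Z)\le\pi\,\phi(B_2^n)$ for every zonoid $Z$ (Corollary \ref{cor:kuperberg}), and that in all large dimensions some zonoid violates \eqref{eq:kuperberg} (Theorem \ref{th:lower}).

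The upper bound is really a statement about polar bodies. We call $K$ an \emph{$L_p$-ball} if its norm has the form
\begin{equation}\label{eq:norm}
\|x\|_K^p=\int|\ip xv|^p\,\nu(dv),
\end{equation}
where $\nu$ is a finite measure whose support is a compact subset of $\R^n\setminus\{0\}$ spanning $\R^n$. These are the unit balls of the $n$-dimensional subspaces of $L_p$, and the $L_1$-balls are precisely the polars of zonoids. An $L_p$-ball carries a second natural ellipsoid. By a theorem of \citet{lewis}, there is a positive definite matrix $M$, the \emph{Lewis matrix}, such that
\begin{equation}\label{eq:lewis}
M=\int\left(v^TM^{-1}v\right)^{p/2-1}vv^T\,\nu(dv).
\end{equation}
The body is in \emph{Lewis position} if $M$ is a multiple of the identity. This position underlies the sharp volume estimates of \citet{ball2} and the version of Dvoretzky's theorem in \citet{pv}. When $\nu$ has finite support and $p\le2$, the matrix $M$ is found by a fast iteration \citep{cohenpeng}. The matrix $\Sigma_K$, in contrast, is defined by an $n$-dimensional integral.

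We prove that for $1\le p\le2$ the inertia ellipsoid of an $L_p$-ball $K$ lies in $\sqrt\pi K$ (Theorem \ref{th:inclusion}), and that $\Sigma_K$ agrees with an explicit multiple of $M^{-1}$ up to absolute constants (Theorem \ref{th:lewis}). Both proofs rest on one principle: for the measures attached to these bodies, the Cram\'er--Rao inequality can be reversed (Theorem \ref{th:reverse}). Section \ref{sec:discussion} lists what remains open.

\subsection{Notation}
We write $\ip\cdot\cdot$ for the standard inner product and $B_2^n$ for the Euclidean unit ball. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the volume of a body, and $h_K$ is the support function of $K$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

Throughout, $G$ is a standard normal variable and $m_p=\E|G|^p$. The quantity $m_p^{1/p}$ increases with $p$, with $m_1=\sqrt{2/\pi}$ and $m_2=1$. Hence
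\[
\kappa_p=\frac{2}{p\,m_p^{2/p}}
\]
decreases from $\kappa_1=\pi$ to $\kappa_2=1$. For an $L_p$-ball $K$, let $C_K$ be the covariance matrix of the probability density proportional to $\exp(-\|x\|_K^p)$. Integrating the identity $e^{-\|x\|_K^p}=\int_0^\infty e^{-t}\,\mathbf 1\{x\in t^{1/p}K\}\,dt$ gives
\begin{equation}\label{eq:radial}
C_K=\frac{\Gamma\left(1+\frac{n+2}p\right)}{\Gamma\left(1+\frac np\right)}\,\Sigma_K .
\end{equation}

\section{Main results}\label{sec:main}

Every symmetric convex body satisfies $\cE(K)\subseteq\sqrt{n+2}\,K$, and the cube shows that this order cannot be improved. The closest earlier result is due to \citet{klartagmilman}, who removed the dimension under an assumption of uniform convexity: if the modulus of convexity of $K$ is at least $\alpha\varepsilon^2$, then $\cE(K)\subseteq c\,\alpha^{-1/2}K$ with an absolute constant $c$. For $L_p$-balls with $1<p\le2$ one can take $\alpha$ of order $p-1$, so that
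\begin{equation}\label{eq:km}
\cE(K)\subseteq\frac{c}{\sqrt{p-1}}\,K .
\end{equation}
This bound is void at $p=1$, the case needed for zonoids. Approximating an $L_1$-ball by a uniformly convex body does not help, since the inertia ellipsoid is unstable under such approximations. For example, $B_2^n$ and the double cone over $B_2^{n-1}$ are within a factor $\sqrt2$ of each other, while their inertia ellipsoids differ by a factor of order $\sqrt n$ along the axis. The question is thus \emph{whether the dependence on $p$ in \eqref{eq:km} is necessary}. We show that (a) it is not, and that (b) the ellipsoid $\cE(K)$ can be read off from the Lewis matrix.

\subsection{The inertia ellipsoid and Kuperberg's functional}

\begin{theorem}\label{th:inclusion}
Let $1\le p\le2$ and let $K\subset\R^n$ be an $L_p$-ball. Then
\[
\cE(K)\subseteq\sqrt{\kappa_p}\,K\subseteq\sqrt\pi\,K .
\]
\end{theorem}

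\noindent In particular, an $L_p$-ball with $\Sigma_K=I_n$ contains the Euclidean ball of radius $\sqrt{(n+2)/\pi}$. The proof can be found in Appendix \ref{app:inclusion}. The consequence for $\phi$ is immediate.

\begin{corollary}[Kuperberg's inequality up to a constant]\label{cor:kuperberg}
If $K$ is an $L_p$-ball with $1\le p\le2$, or the polar of one, then
\[
\phi(K)\le\kappa_p\,\frac n{(n+2)^2}.
\]
In particular, $\phi(Z)\le\pi\,\phi(B_2^n)$ for every zonoid $Z\subset\R^n$ with non-empty interior.
\end{corollary}

\begin{proof}
Since $\phi(K)=\phi(K^\circ)$, we may assume that $K$ is an $L_p$-ball. In terms of support functions, Theorem \ref{th:inclusion} reads $(n+2)\,y^T\Sigma_Ky\le\kappa_p\,h_K(y)^2$ for all $y$. Let $Y$ be uniform in $K^\circ$. The function $h_K$ is the norm of $K^\circ$, so $\E\,h_K(Y)^2=n/(n+2)$. It remains to note that $\phi(K)=\E\,Y^T\Sigma_KY$.
\end{proof}

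\begin{remark}
Both bounds are attained when $p=2$. For the cross-polytope, $\cE(B_1^n)=\sqrt{2/(n+1)}\,B_2^n$ and the inradius is $n^{-1/2}$. So at $p=1$ the constant $\sqrt\pi$ in Theorem \ref{th:inclusion} cannot be replaced by anything smaller than $\sqrt2$.
\end{remark}

\subsection{Comparison with the Lewis matrix}

The next result identifies the whole covariance matrix.

\begin{theorem}\label{th:lewis}
Let $1\le p\le2$, let $K$ be an $L_p$-ball, and let $M$ satisfy \eqref{eq:lewis}. Then
\[
\frac1\pi\,M^{-1}\preceq C_K\preceq2\pi\,M^{-1}.
\]
In particular, if $K$ is in Lewis position, then the eigenvalues of $\Sigma_K$ differ by a factor of at most $2\pi^2$.
\end{theorem}

\noindent The proof is in Appendix \ref{app:lewis}. The theorem has a concrete meaning for random surfaces. Let $(V,E)$ be a finite connected graph with a root $o$ and edge weights $w_e>0$. The continuous solid-on-solid model is the random function $\varphi:V\to\R$ with $\varphi_o=0$ and density proportional to
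\[
\exp\Big(-\sum_{e=\{a,b\}\in E}w_e\,|\varphi_a-\varphi_b|\Big).
\]
Given conductances $\gamma=(\gamma_e)$, let $R_\gamma(a,b)$ be the effective resistance between $a$ and $b$, and let $R_\gamma(e)$ be the effective resistance between the endpoints of $e$.

\begin{corollary}[Solid-on-solid model]\label{cor:sos}
There are conductances that satisfy $\gamma_e=w_eR_\gamma(e)^{-1/2}$ for all $e\in E$. For these conductances and all $a,b\in V$,
\[
\frac1\pi\,R_\gamma(a,b)\le\Var(\varphi_a-\varphi_b)\le2\pi\,R_\gamma(a,b).
\]
\end{corollary}

\begin{proof}
Work in $\R^{V\setminus\{o\}}$ with coordinate vectors $\delta_a$, and put $\delta_o=0$. Take $p=1$, and let $\nu$ give unit mass to the vector $w_e(\delta_a-\delta_b)$ for each edge $e=\{a,b\}$. Equation \eqref{eq:lewis} says that $M$ is the Laplacian, grounded at $o$, of the conductances
\[
\gamma_e=w_e\big((\delta_a-\delta_b)^TM^{-1}(\delta_a-\delta_b)\big)^{-1/2}.
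\]
Since $(\delta_a-\delta_b)^TM^{-1}(\delta_a-\delta_b)=R_\gamma(a,b)$ for all $a,b\in V$, the claim follows from Theorem \ref{th:lewis}.
\end{proof}

\begin{remark}
\citet{sellke} proved upper bounds on the fluctuations of this model, and of many others, on all transient graphs. Corollary \ref{cor:sos} is two-sided and allows arbitrary weights and degrees. The reweighting cannot be omitted. On the complete graph with $N$ vertices and unit weights one has $\gamma_e=N/2$, so the variances are of order $N^{-2}$, while the ordinary resistances equal $2/N$.
\end{remark}

We now state the inequality behind these results. Call a convex function $U:\R\to\R$ \emph{admissible} if
\begin{equation}\label{eq:mixture}
e^{-U(t)}=\int_{(0,\infty)}e^{-at^2/2}\,\rho(da)
\end{equation}
for some finite measure $\rho$ on $(0,\infty)$. For $1\le p\le2$ the function $u\mapsto\exp(-u^{p/2})$ is completely monotone and vanishes at infinity. Hence $U(t)=|t|^p$ is admissible by Bernstein's theorem.

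\begin{theorem}[Reverse Cram\'er--Rao inequality]\label{th:reverse}
Let $v_1,\dots,v_m$ be non-zero vectors spanning $\R^n$, and let $U_1,\dots,U_m$ be admissible. Let $X$ have density proportional to $e^{-\psi}$, where
\[
\psi(x)=\sum_{j=1}^mU_j\big(\ip{v_j}x\big).
\]
Then the covariance matrix $C=\E\,XX^T$ and the Fisher information matrix $J=\E\,\nabla\psi(X)\nabla\psi(X)^T$ satisfy
\[
J^{-1}\preceq C\preceq\pi\,J^{-1}.
\]
\end{theorem}

\noindent The left inequality is the classical one. For independent Laplace coordinates $C=2J^{-1}$, so the constant on the right cannot be smaller than $2$.

\subsection{Proof of Theorem \ref{th:reverse}}\label{sec:proof}

\textbf{Overview of the proof.} Formula \eqref{eq:mixture} makes $X$ conditionally Gaussian, with a random precision matrix $A$. This representation is a familiar tool in the geometry of $L_p$ \citep{ent}. A natural plan is to bound $C=\E A^{-1}$ through lower tail estimates for $A$, but the law of $A$ is tilted by a determinant and is hard to control. Instead, we write the variance of a linear functional exactly as a sum of $m$ covariances, one for each potential $U_j$. Conditioning on $A$ splits each covariance in two. The Gaussian part is explicit and quadratic in $C$, and the remaining part is non-negative by the FKG inequality. The result is a bound of the form $CJC\preceq\pi C$. The use of the FKG inequality for the mixing variables (Lemma \ref{lem:fkg}) is taken from \citet{sellke}.

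We begin with the potentials. An admissible $U$ is even, and it is smooth away from the origin, with
\begin{equation}\label{eq:derivative}
\frac{U'(t)}t=\frac{\int a\,e^{-at^2/2}\rho(da)}{\int e^{-at^2/2}\rho(da)},\qquad t\ne0 .
\end{equation}
The right side is positive. It is non-increasing in $|t|$, because its derivative with respect to $t^2/2$ is minus a variance. By convexity, $U'$ is non-decreasing. It follows that $|U'(t)|\le U'(1)\max(1,|t|)$ and that $U$ grows at least linearly. Thus $X$ has moments of all orders, and $J$ is finite. For $s>0$ define
\[
g_j(s)=\frac1s\,\E\big[G\,U_j'(sG)\big],\qquad
\tilde g_j(s)=\frac1s\,\E\big[(G^2-1)\,G\,U_j'(sG)\big].
\]
The monotonicity properties just noted give
\begin{equation}\label{eq:monotone}
g_j>0,\qquad g_j(s)\ \text{is non-increasing},\qquad s\,g_j(s)\ \text{is non-decreasing}.
\end{equation}
Moreover,
\begin{equation}\label{eq:tilde}
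\tilde g_j\ge g_j .
\end{equation}
Indeed, $\E(G^2-2)|G|=0$, and therefore
\[
s\big(\tilde g_j(s)-g_j(s)\big)=\E\Big[(G^2-2)\,|G|\,\big(U_j'(s|G|)-U_j'(s\sqrt2)\big)\Big]\ge0 .
\]

Next, let $\rho_j$ be the measure associated with $U_j$ in \eqref{eq:mixture}. Consider a random pair $(X,a)\in\R^n\times(0,\infty)^m$ with law proportional to
\[
\exp\left(-\tfrac12\,x^TAx\right)dx\,\rho_1(da_1)\cdots\rho_m(da_m),\qquad A=A(a)=\sum_{j=1}^ma_jv_jv_j^T .
\]
The first component has density proportional to $e^{-\psi}$, as required. Given $a$, the vector $X$ is centered Gaussian with covariance $A^{-1}$, so $C=\E A^{-1}$. Put
\[
Y_j=\ip{v_j}X,\qquad s_j=\big(v_j^TA^{-1}v_j\big)^{1/2}.
\]
Given $a$, the variable $Y_j$ has the law of $s_jG$, whence
\begin{equation}\label{eq:condmean}
\E\big[Y_jU_j'(Y_j)\mid a\big]=s_j^2\,g_j(s_j).
\end{equation}
Given $X$, the variable $a_j$ has law proportional to $e^{-a_jY_j^2/2}\rho_j(da_j)$. By \eqref{eq:derivative}, almost surely
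\begin{equation}\label{eq:score}
\E[a_j\mid X]\,Y_j=U_j'(Y_j),\qquad\text{and hence}\qquad\E[AX\mid X]=\nabla\psi(X).
\end{equation}
In particular, if $F$ has polynomial growth, then $\E\big[|F(X)|\,a_j|Y_j|\big]=\E\big|F(X)U_j'(Y_j)\big|<\infty$. This justifies the uses of \eqref{eq:score} below.

\begin{lemma}\label{lem:fkg}
If $F_1(a)$ and $F_2(a)$ are square integrable and non-increasing in each coordinate of $a$, then $\Cov(F_1(a),F_2(a))\ge0$.
\end{lemma}

\begin{proof}
We use the FKG inequality \citep{fkg} in the form given by \citet{karlinrinott}. It states that the conclusion holds whenever $a$ has a density $\Phi$, with respect to a product measure, such that $\Phi(a\vee a')\Phi(a\wedge a')\ge\Phi(a)\Phi(a')$. Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Integrating out $x$ shows that $a$ has density $\Phi\propto(\det A)^{-1/2}$ with respect to $\rho_1\otimes\dots\otimes\rho_m$. The required condition holds because, on $(0,\infty)^m$,
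\[
\frac{\partial^2\log\Phi}{\partial a_i\,\partial a_j}=\frac12\big(v_i^TA^{-1}v_j\big)^2\ge0 .\qedhere
\]
\end{proof}

The following lemma computes $J$ and recalls the classical bound.

\begin{lemma}\label{lem:fisher}
We have $\displaystyle C^{-1}\preceq J=\sum_{j=1}^m\E\big[g_j(s_j)\big]\,v_jv_j^T$.
\end{lemma}

\begin{proof}
By \eqref{eq:score}, $\E\,\nabla\psi(X)X^T=\E\,AXX^T=I_n$. The covariance matrix of $\nabla\psi(X)-C^{-1}X$ is therefore $J-C^{-1}$, which proves the inequality. Gaussian regression gives $\E[X\mid a,Y_j]=s_j^{-2}Y_j\,A^{-1}v_j$. Using \eqref{eq:score} and \eqref{eq:condmean}, we get
\[
\E\big[U_j'(Y_j)\nabla\psi(X)\big]=\E\big[U_j'(Y_j)\,AX\big]=\E\big[s_j^{-2}\,Y_jU_j'(Y_j)\big]\,v_j=\E\big[g_j(s_j)\big]\,v_j .
\]
Multiply by $v_j^T$ and sum over $j$, recalling that $\nabla\psi(X)=\sum_jU_j'(Y_j)v_j$.
\end{proof}

The main step is the opposite bound. Note that $\E[1/\tilde g_j(s_j)]$ is finite, since \eqref{eq:monotone} and \eqref{eq:tilde} give $1/\tilde g_j(s)\le\max(1,s)/g_j(1)$.

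\begin{lemma}\label{lem:key}
We have $\displaystyle C^{-1}\succeq\frac12\sum_{j=1}^m\frac{v_jv_j^T}{\E\big[1/\tilde g_j(s_j)\big]}$.
\end{lemma}

\begin{proof}
Fix $y\in\R^n$ and put $W=\ip yX$. By \eqref{eq:score}, $\sum_jY_jU_j'(Y_j)=\E[X^TAX\mid X]$. Given $a$, the variable $X^TAX$ is chi-squared with $n$ degrees of freedom. Its conditional mean is thus constant, and its conditional covariance with $W^2$ equals $2\,y^TA^{-1}y$. Consequently,
\begin{equation}\label{eq:identity}
\sum_{j=1}^m\Cov\big(W^2,\,Y_jU_j'(Y_j)\big)=\Cov\big(W^2,\,X^TAX\big)=2\,y^TCy .
\end{equation}

Fix $j$. The law of total covariance and \eqref{eq:condmean} give
\begin{equation}\label{eq:split}
\Cov\big(W^2,Y_jU_j'(Y_j)\big)=\E\,\Cov\big(W^2,Y_jU_j'(Y_j)\mid a\big)+\Cov\big(y^TA^{-1}y,\;s_j^2g_j(s_j)\big).
\end{equation}
Increasing a coordinate of $a$ decreases $A^{-1}$ in the positive semidefinite order. So $y^TA^{-1}y$ and $s_j$ are non-increasing in $a$, and by \eqref{eq:monotone} the same is true of $s_j^2g_j(s_j)$. Both arguments of the last covariance are conditional expectations of square integrable variables. By Lemma \ref{lem:fkg}, this covariance is non-negative.

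For the first term in \eqref{eq:split}, let $r_j=y^TA^{-1}v_j$, so that $\E r_j=y^TCv_j$. Given $a$, we can write $W=r_js_j^{-2}Y_j+W'$, where $W'$ is centered and independent of $Y_j$. Hence
\[
\Cov\big(W^2,Y_jU_j'(Y_j)\mid a\big)=\frac{r_j^2}{s_j^4}\,\Cov\big(Y_j^2,Y_jU_j'(Y_j)\mid a\big)=r_j^2\,\tilde g_j(s_j).
\]
By the Cauchy--Schwarz inequality,
\[
\Cov\big(W^2,Y_jU_j'(Y_j)\big)\ge\E\big[r_j^2\,\tilde g_j(s_j)\big]\ge\frac{(y^TCv_j)^2}{\E\big[1/\tilde g_j(s_j)\big]}.
\]
Insert this in \eqref{eq:identity} and take $y=C^{-1}z$ with $z\in\R^n$ arbitrary.
\end{proof}

It remains to compare the coefficients in the last two lemmas. Let $s_j'$ be an independent copy of $s_j$. By \eqref{eq:monotone}, $1\le g_j(s)/g_j(s')\le s'/s$ whenever $s\le s'$. Since $u+1/u$ increases for $u\ge1$,
\[
\frac{g_j(s_j)}{g_j(s_j')}+\frac{g_j(s_j')}{g_j(s_j)}\le\frac{s_j}{s_j'}+\frac{s_j'}{s_j}.
\]
Take expectations, and use \eqref{eq:tilde} together with Lemma \ref{lem:aux} of Appendix \ref{app:aux}:
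\[
\E\big[g_j(s_j)\big]\;\E\big[1/\tilde g_j(s_j)\big]\le\E\big[g_j(s_j)\big]\;\E\big[1/g_j(s_j)\big]\le\E[s_j]\;\E[1/s_j]\le\frac\pi2 .
\]
Lemmas \ref{lem:fisher} and \ref{lem:key} now give $\pi^{-1}J\preceq C^{-1}\preceq J$, which is the assertion of the theorem.\qed

\section{Lower bounds for Kuperberg's functional of zonoids}\label{sec:lower}

We now show that the factor $\pi$ in Corollary \ref{cor:kuperberg} cannot be lowered to $1$. The example is a Minkowski sum of Euclidean balls whose linear spans have a small subspace in common. A product of balls falls slightly short of equality in \eqref{eq:kuperberg}, and the shared directions more than make up the deficit.

\begin{theorem}\label{th:lower}
Let $\phi_n$ be the supremum of $\phi(Z)$ over all zonoids $Z\subset\R^n$ with non-empty interior. Then
\[
\liminf_{n\to\infty}\frac{\phi_n}{\phi(B_2^n)}\ge\frac{157}{150}.
\]
\end{theorem}

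\noindent Combining this with Corollary \ref{cor:kuperberg} gives the answer to our first question.

\begin{corollary}\label{cor:final}
For all sufficiently large $n$,
\[
1.04\,\frac n{(n+2)^2}\le\phi_n\le\pi\,\frac n{(n+2)^2}.
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Fix $k\ge1$, let $n=4N+k$, and write $\R^n=E_1\oplus\dots\oplus E_N\oplus F$ with mutually orthogonal $E_b\cong\R^4$ and $F\cong\R^k$. Let $Z$ be the Minkowski sum of the unit balls of the spaces $E_b\oplus F$, $b=1,\dots,N$. It is a zonoid, and
\[
Z=\Big\{(x_1,\dots,x_N,z):\ |x_b|\le1\text{ for all }b,\ \ |z|\le\sum_{b=1}^N\sqrt{1-|x_b|^2}\Big\},
\]
\[
h_Z(\theta_1,\dots,\theta_N,\eta)=\sum_{b=1}^N\sqrt{|\theta_b|^2+|\eta|^2}.
\]
Let $(x_1,\dots,x_N,z)$ be uniform in $Z$, and let $(\theta_1,\dots,\theta_N,\eta)$ have density proportional to $e^{-h_Z}$. Both laws are invariant under orthogonal maps of each block and under permutations of $E_1,\dots,E_N$. By \eqref{eq:radial} with $p=1$ and $K=Z^\circ$,
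\begin{equation}\label{eq:blocks}
(n+1)(n+2)\,\phi(Z)=\tr\big(\Sigma_ZC_{Z^\circ}\big)=\frac N4\,\E|x_1|^2\,\E|\theta_1|^2+\frac1k\,\E|z|^2\,\E|\eta|^2 .
\end{equation}

We first evaluate the moments of $Z$. Let $\xi_1,\xi_2,\dots$ be independent and uniform in $B_2^4$, and put $L=N^{-1}\sum_{b\le N}\sqrt{1-|\xi_b|^2}$. Then $0\le L\le1$, and almost surely, as $N\to\infty$,
\[
L\to\int_0^14r^3\sqrt{1-r^2}\,dr=\frac8{15}.
\]
The fibers of $Z$ parallel to $F$ are $k$-dimensional balls of radius $\sum_b\sqrt{1-|x_b|^2}$. By bounded convergence,
\begin{equation}\label{eq:primal}
\E|x_1|^2=\frac{\E\,|\xi_1|^2L^k}{\E L^k}\to\frac23,\qquad
\frac{\E|z|^2}{N^2}=\frac k{k+2}\cdot\frac{\E L^{k+2}}{\E L^k}\to\frac k{k+2}\cdot\frac{64}{225}.
\end{equation}

We turn to the dual moments. Given $\eta$, the variable $|\theta_b|$ has density proportional to $r^3\exp(-\sqrt{r^2+|\eta|^2})$. The ratio of this density to the Gamma density $r^3e^{-r}/6$ is non-decreasing in $r$. So $|\theta_b|$ stochastically dominates a Gamma variable with shape parameter $4$, and
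\begin{equation}\label{eq:dual1}
\E\big[|\theta_b|^2\mid\eta\big]\ge20,\qquad\E\big[|\theta_b|^{-1}\mid\eta\big]\le\frac13 .
\end{equation}
Integration by parts in $\eta$ now yields
\begin{equation}\label{eq:dual2}
k=\E\ip\eta{\nabla_\eta h_Z}=\sum_{b=1}^N\E\,\frac{|\eta|^2}{\sqrt{|\theta_b|^2+|\eta|^2}}\le\frac N3\,\E|\eta|^2 .
\end{equation}
Substituting \eqref{eq:primal}, \eqref{eq:dual1} and \eqref{eq:dual2} in \eqref{eq:blocks}, and using $n\sim4N$, we obtain
\[
\liminf_{N\to\infty}\frac{\phi(Z)}{\phi(B_2^n)}\ge\frac14\left(\frac{10}3+\frac k{k+2}\cdot\frac{64}{75}\right)=\frac56+\frac{16}{75}\cdot\frac k{k+2}.
\]
The right side exceeds $1$ already for $k=8$. Four consecutive values of $k$ cover all large dimensions $n$, and letting $k\to\infty$ gives the constant $\frac56+\frac{16}{75}=\frac{157}{150}$.
\end{proof}

\begin{remark}\label{rem:gap}
Take $k=1$ in this example. By \eqref{eq:primal} and \eqref{eq:dual2}, the matrix $\Sigma_ZC_{Z^\circ}$ has the eigenvalue $\E|z|^2\,\E|\eta|^2\ge(\frac{64}{225}-o(1))N$ on $F$. Its other $4N$ eigenvalues are equal, and they are bounded because the trace is at most $\pi n$ by Corollary \ref{cor:kuperberg}. Thus a zonoid can be far from isotropic when its polar is isotropic or, by Theorem \ref{th:lewis}, when its polar is in Lewis position.
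\end{remark}

\section{Discussion}\label{sec:discussion}

We showed that the largest value of Kuperberg's functional over zonoids is of the conjectured order $1/n$ but strictly above the conjectured value. We did not determine the optimal constants. The best asymptotic constant in Corollary \ref{cor:final} lies between $157/150$ and $\pi$. The best constants in Theorem \ref{th:reverse}, and in Theorem \ref{th:inclusion} for $p=1$, lie in $[2,\pi]$ and $[\sqrt2,\sqrt\pi]$ respectively. \emph{Is the cross-polytope extremal in the last two statements?} Our proof discards the FKG term in \eqref{eq:split}, which is strictly positive for the Laplace distribution, so an affirmative answer by this route would require a quantitative lower bound for that term.

Theorem \ref{th:lewis} also has an algorithmic side. The Kannan--Lov\'asz--Simonovits conjecture has recently been proved (see \citealp{bkl}, and \citealp{songzhang}), so the Poincar\'e constant of a log-concave measure is comparable to the largest eigenvalue of its covariance matrix. For densities proportional to $\exp(-\sum_j|\ip{v_j}x|^p)$ with $1\le p\le2$, the deterministic change of variables $x\mapsto M^{1/2}x$ therefore produces a well-conditioned covariance and a dimension-free spectral gap.

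Finally, Theorem \ref{th:inclusion} concerns the inertia ellipsoid of the polar of a zonoid. The dual question is about the zonoid itself: \emph{is there an absolute constant $c$ such that $Z\subseteq c\,\cE(Z)$ for every zonoid $Z$?} Zonoids are known to have small diameter in several other classical positions \citep{paouris}. Our method does not answer this question. The uniform measure on a zonoid is not a Gaussian mixture, and Remark \ref{rem:gap} shows that $\cE(Z)$ cannot be recovered from $\cE(Z^\circ)$.

\appendix

\section{Proof of Theorem \ref{th:inclusion}}\label{app:inclusion}

The measure $\nu$ in \eqref{eq:norm} is a weak limit of finitely supported measures on its support. Along such a sequence the norms converge uniformly on the unit sphere, so the matrices $\Sigma_K$ and $C_K$ converge as well. We may therefore assume that $\nu$ has finite support. Absorbing the weights into the vectors, we write
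\[
\|x\|_K^p=\sum_{j=1}^m|\ip{v_j}x|^p .
\]
This is the setting of Section \ref{sec:proof} with $U_j(t)=|t|^p$ and $C=C_K$. Since $m_{p+2}=(p+1)m_p$,
\begin{equation}\label{eq:power}
g_j(s)=p\,m_p\,s^{p-2},\qquad\tilde g_j(s)=p^2m_p\,s^{p-2}.
\end{equation}

Let $q_j=\E|Y_j|^p=m_p\,\E s_j^p$. Then $p\sum_jq_j=\E\ip X{\nabla\psi(X)}=\E\,X^TAX=n$. As $0\le2-p\le p$, Jensen's inequality gives $\E s_j^{2-p}\le(q_j/m_p)^{2/p-1}$. Lemma \ref{lem:key} thus implies
\[
C_K^{-1}\succeq\frac{p^2m_p}2\sum_{j=1}^m\frac{v_jv_j^T}{\E s_j^{2-p}}\succeq\frac p{\kappa_p}\sum_{j=1}^mq_j^{1-2/p}\,v_jv_j^T .
\]
By H\"older's inequality, for every $x\in\R^n$,
\begin{equation}\label{eq:holder}
\|x\|_K^2\le\Big(\sum_jq_j\Big)^{2/p-1}\sum_jq_j^{1-2/p}\ip{v_j}x^2\le\Big(\frac np\Big)^{2/p-1}\frac{\kappa_p}p\;x^TC_K^{-1}x .
\end{equation}

To pass from $C_K$ to $\Sigma_K$, put $u=n/p$ and $b=2/p\ge1$. The function $\log\Gamma$ is convex and has average slope $\log u$ on $[u,u+1]$. Hence $\Gamma(u+b)\ge u^{b-1}\Gamma(u+1)$, and
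\[
\frac{\Gamma(1+u+b)}{\Gamma(1+u)}\ge(u+b)\,u^{b-1}=\frac{n+2}p\Big(\frac np\Big)^{2/p-1}.
\]
Together with \eqref{eq:radial} and \eqref{eq:holder}, this gives
\[
\|x\|_K^2\le\frac{\kappa_p}{n+2}\;x^T\Sigma_K^{-1}x .
\]
Since $\cE(K)=\{x:\ x^T\Sigma_K^{-1}x\le n+2\}$, the theorem follows.\qed

\section{Proof of Theorem \ref{th:lewis}}\label{app:lewis}

We first show that $C_K^{-1}$ solves \eqref{eq:lewis} up to constant factors. Put
\[
T=\int\big(v^TC_Kv\big)^{p/2-1}vv^T\,\nu(dv),\qquad\alpha=\frac{p^2m_p}2,\qquad\beta=p\,m_p\,\pi^{1-p/2}.
\]
We claim that
\begin{equation}\label{eq:approx}
\alpha\,T\preceq C_K^{-1}\preceq\beta\,T .
\end{equation}
As in Appendix \ref{app:inclusion}, it suffices to treat finitely supported $\nu$. The weights can again be absorbed into the vectors, because the integrand defining $T$ is homogeneous of degree $p$ in $v$. Let $\sigma_j^2=v_j^TC_Kv_j=\E s_j^2$. Since $0\le2-p\le1$, Jensen's inequality and Lemma \ref{lem:aux} give
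\[
\E s_j^{2-p}\le\sigma_j^{2-p},\qquad\E s_j^{p-2}\le\big(\E[1/s_j]\big)^{2-p}\le\pi^{1-p/2}\,\sigma_j^{p-2}.
\]
In view of \eqref{eq:power}, the left inequality in \eqref{eq:approx} follows from Lemma \ref{lem:key}, and the right one from Lemma \ref{lem:fisher}.

An approximate solution of \eqref{eq:lewis} is close to an exact one. This is the contraction argument of \citet{cohenpeng}, and it takes only a few lines. Let $\lambda_-$ and $\lambda_+$ be the smallest and largest eigenvalues of $M^{1/2}C_KM^{1/2}$. Then $\lambda_-\,v^TM^{-1}v\le v^TC_Kv\le\lambda_+\,v^TM^{-1}v$ for all $v$. As $p/2-1\le0$, equation \eqref{eq:lewis} yields
\[
\lambda_+^{p/2-1}M\preceq T\preceq\lambda_-^{p/2-1}M .
\]
The extreme eigenvalues of $M^{-1/2}C_K^{-1}M^{-1/2}$ are $1/\lambda_+$ and $1/\lambda_-$. So \eqref{eq:approx} implies $\alpha\lambda_+^{p/2-1}\le1/\lambda_+$ and $1/\lambda_-\le\beta\lambda_-^{p/2-1}$, that is,
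\[
\beta^{-2/p}\le\lambda_-\le\lambda_+\le\alpha^{-2/p}.
\]
Finally, $2/\pi\le m_p^{2/p}\le1$, and $(\pi p)^{1/p}$ decreases for $p\ge1$. Hence
\[
\alpha^{-2/p}\le\Big(\frac2{p^2}\Big)^{2/p}\frac\pi2\le2\pi,\qquad\beta^{2/p}\le\frac{(\pi p)^{2/p}}\pi\le\pi .
\]
This proves the two matrix inequalities. The statement about $\Sigma_K$ follows from \eqref{eq:radial}.\qed

\section{Auxiliary results}\label{app:aux}

The following lemma restates classical moment bounds for even log-concave densities; see \citet{hensley} and \citet{milmanpajor}.

\begin{lemma}\label{lem:aux}
In the setting of Section \ref{sec:proof}, for every $j$,
\[
\E[s_j]\;\E[1/s_j]\le\frac\pi2,\qquad\E[1/s_j]\le\sqrt{\frac\pi{\E s_j^2}} .
\]
\end{lemma}

\begin{proof}
The variable $Y_j$ has the even, positive density
\[
f(t)=\E\Big[\frac1{\sqrt{2\pi}\,s_j}\,e^{-t^2/(2s_j^2)}\Big].
\]
It is log-concave, since marginals of log-concave densities are log-concave \citep{prekopa}. In particular $f$ is bounded, and by monotone convergence $f(0)=\E[1/s_j]/\sqrt{2\pi}$ is finite.

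Compare $f$ with the Laplace density $f_0(t)=f(0)e^{-2f(0)|t|}$. On $[0,\infty)$ the function $\log(f/f_0)$ is concave and vanishes at $0$. So there is $t_0\ge0$ such that $f\ge f_0$ on $[0,t_0]$ and $f\le f_0$ on $[t_0,\infty)$. Both densities have mass $1/2$ on $[0,\infty)$, and it follows that $|Y_j|$ is stochastically dominated by an exponential variable with mean $1/(2f(0))$. Thus
\[
f(0)\,\E|Y_j|\le\frac12,\qquad f(0)^2\,\E Y_j^2\le\frac12 .
\]
It remains to substitute $\E|Y_j|=\sqrt{2/\pi}\;\E s_j$ and $\E Y_j^2=\E s_j^2$.
\end{proof}

\end{document}
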